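\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\tc}{\tilde{c}}

\begin{document}

\title{A formula for the linearization cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karshon's linearization theorem, by which a
manifold with a torus action and a polarized moment map is cobordant to
the normal bundle of the zero set of the polarizing vector field. The
cobording moment map is given by one formula, which takes the prescribed
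values at both ends and is proper by a direct inequality. The same
formula proves the Hamiltonian version of the theorem.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the linearization theorem in the cobordism theory of
Ginzburg, Guillemin, and Karshon. An early version appeared in
\cite{GGK1}. The version for non-compact cobordisms is the main theorem
of Karshon's paper \cite{K}, and is the subject of
\cite[Chapter 4]{GGK3}.\footnote{References to \cite{K} are to the
preprint of January 1997. The comparisons below have not been checked
against the journal version or against the text of \cite{GGK3}.}

The data are a manifold $M$ with a torus action, an equivariant
cohomology class, and a moment map $\Phi$ whose component along some
vector $\eta$ is proper and bounded from below. The theorem says that
$M$ is cobordant, with all this structure, to the normal bundle $N$ of
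the zero set of the vector field $\eta_M$. The difficulty is to find a
\emph{proper} moment map on the cobording manifold.

In \cite{K} this takes three steps. First, a moment map is assembled by
a partition of unity from local choices, made near each orbit according
to its stabilizer. Its boundary value on $N$ is not the desired one, so
a second cobordism corrects it. Finally the two cobordisms are glued, by
a lemma whose proof is omitted there. A general existence theorem for
polarized moment maps, also proved orbit by orbit, is given in
\cite[\S3]{GGK2}. In the Hamiltonian setting, and allowing $\eta$ to
vary, Harada and Karshon \cite[Proposition 4.19]{HK} use a simpler
cobording manifold, and they obtain properness from an existence theorem
for ``polarized completions'' \cite[\S3]{HK}; see also
\cite[Appendix B]{Lo}. An analogue for use in index theory is due to
Braverman \cite[Theorem 7.2]{Bra}.

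We replace the three steps by the formula
$$
 \tPhi=\rho_0\,\Phi_N+\rho_1\Bigl(\Phi+\frac{1-x}{x}\,\Psi\Bigr)
 \qquad\text{on}\qquad
 \bigl(N\times[0,1)\bigr)\cup\bigl(M\times(0,1]\bigr).
$$
Here $N$ sits in $M$ as a tubular neighborhood, $x$ is the coordinate on
$[0,1]$, $\Phi_N$ is the desired moment map on $N$,
$\langle\Psi,\xi\rangle$ is the inner product of $\eta_M$ with $\xi_M$,
and $\rho_0,\rho_1$ is a partition of unity for the two displayed sets.
There are no choices along orbits, no auxiliary proper function to
construct, no correcting cobordism, and no gluing.

Sections \ref{sec:moment} and \ref{sec:cobordism} contain the
definitions. In section \ref{sec:linear} we write down quadratic moment
maps on vector bundles; for non-generic $\eta$ this corrects a formula
in \cite{K}. The theorem is stated and proved in section \ref{sec:fp},
with no assumption that $M$ is compact, that $\eta$ is generic, or that
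the zeros of $\eta_M$ are isolated. In section \ref{sec:ham} we add
two-forms.

\section*{Acknowledgements}

The ingredients of the formula are borrowed. The cobording manifold is
that of Harada and Karshon \cite{HK}, who also exploit the good behavior
of polarized maps under patching. The map $\Psi$ is the locked momentum
map of mechanics (see \cite[\S2]{GGK2}). Adding a large multiple of it
to $\Phi$ is Witten's deformation \cite{Wi}, in the form used by
Woodward \cite{Wo}. The observation that moment maps with the same
``assignment'' can be patched by invariant functions is in
\cite[\S3]{GGK2}. Our contribution is the remark that patching Witten's
deformation directly to $\Phi_N$ already gives the whole cobordism.

\section{Moment maps}
\label{sec:moment}

Throughout, $T$ is a torus with Lie algebra $\ft$, and $\eta\in\ft$ is a
fixed vector. If $T$ acts on a manifold $M$, possibly with boundary, and
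$\xi\in\ft$, we write $\xi_M$ for the vector field generated by $\xi$
and $M^\xi$ for its zero set. For a map $\Phi\colon M\to\ft^*$ we put
$\Phi^\xi=\langle\Phi,\xi\rangle$.

\begin{Definition}
A smooth $T$-invariant map $\Phi\colon M\to\ft^*$ is a \emph{moment map}
if, for every $\xi\in\ft$, the function $\Phi^\xi$ is constant on each
connected component of $M^\xi$. It is \emph{polarized} if $\Phi^\eta$ is
proper and bounded from below, that is, if the set
$\{\Phi^\eta\le C\}$ is compact for every $C\in\R$.
\end{Definition}

\begin{Remark}
In \cite{K} the constancy condition is imposed on the fixed point sets
$M^H$ of subgroups $H$. This is the same condition, because
$M^H\subseteq M^\xi$ for all $\xi$ in the Lie algebra of $H$, with
equality when $H$ is the closure of $\exp(\R\xi)$.
\end{Remark}

A polarized moment map is proper. Sums of moment maps, and their
pullbacks by equivariant maps, are moment maps.

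\begin{Example}\label{ex:Psi}
Given an invariant Riemannian metric $g$ on $M$, define
$\Psi\colon M\to\ft^*$ by $\Psi^\xi=g(\eta_M,\xi_M)$. This map is
invariant because $T$ is abelian, and
\begin{equation}\label{Psi}
 \Psi^\xi=0\ \text{ on } M^\xi, \qquad\qquad \Psi^\eta=|\eta_M|^2 .
\end{equation}
In particular, $\Psi$ is a moment map.
\end{Example}

\section{Cobordism}
\label{sec:cobordism}

By a \emph{triple} $(M,\Phi,c)$ we mean an oriented $T$-manifold $M$, a
proper moment map $\Phi$ on it, and a class $c\in H^*_T(M;\R)$. Only
cobording manifolds will have a boundary.

\begin{Definition}[\cite{K}]
Two triples $(M,\Phi,c)$ and $(M',\Phi',c')$ are \emph{cobordant} if
there are a triple $(W,\tPhi,\tc)$ and an equivariant,
orientation-preserving diffeomorphism $\partial W\cong M\sqcup(-M')$
under which $\tPhi$ restricts to $\Phi\sqcup\Phi'$ and $\tc$ restricts
to $c\sqcup c'$.
\end{Definition}

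We will not need to know that this relation is transitive.

\section{Linear actions}
\label{sec:linear}

This section supplies explicit moment maps on normal bundles. It plays
no part in the construction of the cobordism.

Let $E\to F$ be a $T$-equivariant real vector bundle over a connected
manifold, with an invariant inner product on its fibers, and suppose
that $E^\eta$ is the zero section. Let $H\subseteq T$ be a subtorus that
acts trivially on $F$ and whose Lie algebra $\fh$ contains $\eta$. The
closure of $\exp(\R\eta)$ always qualifies, and so does $T$ if it acts
trivially on $F$.

Under $H$ the bundle splits orthogonally into $T$-invariant isotypic
subbundles $E_i$, with real weights $\pm\alpha_i\in\fh^*$. We write
$v=\sum v_i$ accordingly. No $\alpha_i$ vanishes on $\eta$; let
$\alpha_i^\eta$ be whichever of $\pm\alpha_i$ is positive on $\eta$.
Then $E_i$ has an orthogonal complex structure $J$ such that each
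$\xi\in\fh$ acts on $E_i$ as $\langle\alpha_i^\eta,\xi\rangle J$.

\begin{Lemma}\label{lem:Q}
There is a moment map $Q\colon E\to\ft^*$ that vanishes on the zero
section and satisfies $Q(v)|_{\fh}=\sum_i\|v_i\|^2\alpha_i^\eta$.
\end{Lemma}

\begin{proof}
Choose an invariant Riemannian metric on the total space $E$ whose
restriction to each fiber is the Euclidean metric
$w\mapsto\sum_i\|w_i\|^2/\langle\alpha_i^\eta,\eta\rangle$. (Use any
invariant metric to split $TE$ into the vertical bundle and its
orthogonal complement, and change the metric on the first summand.) Let
$Q$ be the moment map that Example \ref{ex:Psi} attaches to this metric.
It vanishes on the zero section because $\eta_E$ does. For $\xi\in\fh$
the vector $\xi_E(v)$ is vertical and equals
$\sum_i\langle\alpha_i^\eta,\xi\rangle Jv_i$. This applies also to
$\xi=\eta$, so
$Q^\xi(v)=\sum_i\|v_i\|^2\langle\alpha_i^\eta,\xi\rangle$.
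\end{proof}

\begin{Remark}
When $H\ne T$, the sum $\sum\|v_i\|^2\alpha_i^\eta$ is made
$\ft^*$-valued in \cite[\S5]{K} through a linear splitting
$\fh^*\hookrightarrow\ft^*$. The result need not be a moment map. Let
$S^1\times S^1$ act on $\CP^2$ by $[z_0:t_1z_1:t_2z_2]$, let
$\eta=(1,1)$, and let $E$ be the normal bundle of $F=\{z_0=0\}$. A
splitting gives $v\mapsto\|v\|^2\gamma$ for some $\gamma\in\ft^*$ with
$\langle\gamma,\eta\rangle>0$. But the first circle factor acts
trivially on the fiber over $[0:0:1]$, and the second on the fiber over
$[0:1:0]$, so $\|v\|^2\gamma$ is a moment map only if $\gamma=0$. For
this reason we prescribe only the restriction to $\fh$.
\end{Remark}

\section{Fixed points}
\label{sec:fp}

We use the homotopy invariance of equivariant cohomology and two
standard facts about smooth actions of compact groups
\cite[Chapter VI, \S2]{Bre}. First, the fixed point set is a closed
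submanifold, whose components may have different dimensions. Second, the
normal bundle of a closed invariant submanifold embeds equivariantly as
an open neighborhood of the submanifold, by a map that induces the
identity on the submanifold and on its normal bundle.

Let $(M,\Phi,c)$ be a triple with $\Phi$ polarized. The set $M^\eta$ is
the fixed point set of the closure of $\exp(\R\eta)$, so it is a closed
submanifold. Each of its components $F$ is invariant, because $T$ is
connected and abelian, and compact, because the proper function
$\Phi^\eta$ is constant on it. Let
$$
 \pi\colon N=\bigsqcup_F NF\longrightarrow M^\eta
$$
be the normal bundle, with the action and the orientation that its total
space inherits from $M$. Put $c_N=\pi^*(c|_{M^\eta})$ and
$c_F=c_N|_{NF}$.

\begin{Theorem}\label{main}
Let $(M,\Phi,c)$ be a triple with $\Phi$ polarized, and let $\Phi_N$ be
any polarized moment map on $N$ that agrees with $\Phi$ on the zero
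section. Then $(M,\Phi,c)$ is cobordant to $(N,\Phi_N,c_N)$.
\end{Theorem}

Karshon's statement is the case of quadratic moment maps. For each $F$,
choose an inner product and a subtorus as in section \ref{sec:linear},
with $E=NF$. Denote the Lie algebra of the subtorus by $\fh_F$ and the
polarized weights by $\alpha_{i,F}^\eta$.

\begin{Theorem}\label{quadratic}
Let $(M,\Phi,c)$ be a triple with $\Phi$ polarized. Each $NF$ carries a
moment map $\Phi_F$ that agrees with $\Phi$ on the zero section and
satisfies, after restriction to $\fh_F$,
\begin{equation}\label{PhiF}
 \Phi_F(v)=\Phi(p)+\sum_i\|v_i\|^2\alpha_{i,F}^\eta,
 \qquad v\in N_pF .
\end{equation}
For every choice of such maps, $(M,\Phi,c)$ is cobordant to
$\bigsqcup_F(NF,\Phi_F,c_F)$.
\end{Theorem}

This contains \cite[Theorem 1]{K}: whenever the maps defined there by
splittings are moment maps, they are among the allowed choices. If
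$M^\eta=M^T$, we can take $\fh_F=\ft$, and then \eqref{PhiF} defines
$\Phi_F$. If in addition the fixed points are isolated, the $NF$ are the
tangent spaces at these points, and we get \cite[Theorem 2]{K}.

The idea of the proof is as follows. On $M\times(0,1]$, the
$\eta$-component of $\Phi+\frac{1-x}{x}\Psi$ tends to infinity at every
point of $M\times\{0\}$ except those where $\eta_M$ vanishes. These
exceptional points all lie in $N\times\{0\}$, so we add $N\times\{0\}$
to the manifold and use $\Phi_N$ near it.

\begin{proof}[Proof of Theorem \ref{main}]
Identify $N$ with an invariant tubular neighborhood of $M^\eta$ in $M$,
and put
$$
 W_0=N\times[0,1),\qquad W_1=M\times(0,1],\qquad W=W_0\cup W_1 .
$$
Then $W$ is an invariant open subset of $M\times[0,1]$. Its boundary
consists of $M\times\{1\}$ and $N\times\{0\}$, and we orient it so that
$\partial W=M\sqcup(-N)$. Let $\tc$ be the pullback of $c$ to $W$. It
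restricts to $c$ on $M$ and to $c|_N$ on $N$, and $c|_N=c_N$ by the
equivariant homotopy $v\mapsto sv$, $0\le s\le1$.

Let $\rho_0,\rho_1$ be a smooth partition of unity on $W$ subordinate to
$W_0,W_1$, made invariant by averaging. With $\Psi$ as in Example
\ref{ex:Psi} for any invariant metric on $M$, define
\begin{equation}\label{formula}
 \tPhi(m,x)=\rho_0(m,x)\,\Phi_N(m)
  +\rho_1(m,x)\Bigl(\Phi(m)+\frac{1-x}{x}\,\Psi(m)\Bigr).
\end{equation}
Each summand extends smoothly by zero, so $\tPhi$ is a smooth invariant
map on $W$. At $x=1$ we have $\rho_0=0$ and $\tPhi=\Phi$. At $x=0$ we
have $\rho_1=0$ and $\tPhi=\Phi_N$.

\smallskip
\emph{$\tPhi$ is a moment map.}
Fix $\xi\in\ft$. If $v\in N^\xi$, the segment from $v$ to $\pi(v)$ lies
in $N^\xi$, because $T$ acts by vector bundle maps. The functions
$\Phi_N^\xi$ and $\Phi^\xi$ are constant on this segment and agree at
$\pi(v)$. Hence $\Phi_N^\xi=\Phi^\xi$ on $N^\xi$. Since also
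$\Psi^\xi=0$ on $M^\xi$, we get $\tPhi^\xi(m,x)=\Phi^\xi(m)$ for all
$(m,x)\in W^\xi$. This is constant on each component of $W^\xi$.

\smallskip
\emph{$\tPhi$ is polarized, hence proper.}
Suppose that $\tPhi^\eta(m,x)\le C$. Then in the convex combination
\eqref{formula}, one of the maps that occur with nonzero coefficient has
$\eta$-component at most $C$ at $(m,x)$. By \eqref{Psi}, the point
$(m,x)$ therefore lies in one of the sets
\begin{align*}
 K_0&=\{\Phi_N^\eta\le C\}\times[0,1],\\
 K_1&=\bigl\{(m,x)\in\{\Phi^\eta\le C\}\times[0,1] \ :\
   (1-x)\,|\eta_M(m)|^2\le x\,\bigl(C-\Phi^\eta(m)\bigr)\bigr\}.
\end{align*}
Both are compact, since $\Phi_N$ and $\Phi$ are polarized. Both lie in
$W$: the first lies in $N\times[0,1]$, and in the second, $x=0$ forces
$\eta_M(m)=0$, so that $m\in N$. Thus $\{\tPhi^\eta\le C\}$ is a closed
subset of the compact set $K_0\cup K_1\subseteq W$.
\end{proof}

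\begin{proof}[Proof of Theorem \ref{quadratic}]
For existence take $\Phi_F=\Phi\circ\pi+Q$, with $Q$ from Lemma
\ref{lem:Q}. Given any choice of the $\Phi_F$, let $\Phi_N$ be their
disjoint union. On $NF$, the function $\Phi_N^\eta$ is the constant
$\Phi^\eta(F)$ plus a positive definite quadratic form on the fibers. So
$\{\Phi_N^\eta\le C\}$ meets each $NF$ in a compact set, which is empty
unless $\Phi^\eta(F)\le C$. Only finitely many $F$ satisfy this
inequality, because they are the components of the compact manifold
$M^\eta\cap\{\Phi^\eta\le C\}$. Hence $\Phi_N$ is polarized, and Theorem
\ref{main} applies.
\end{proof}

\section{Application: Hamiltonian manifolds}
\label{sec:ham}

The Guillemin--Lerman--Sternberg formula, as treated in
\cite[\S\S9, 11]{K}, concerns manifolds that also carry two-forms. The
map \eqref{formula} needs no change in this setting. Call an invariant
closed two-form $\omega$, possibly degenerate, \emph{compatible} with
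$\Phi$ if $\iota(\xi_M)\omega=-d\Phi^\xi$ for all $\xi\in\ft$. This says
that $\omega+\Phi$ is closed for the equivariant differential
$d_T=d+\iota(\xi_M)$.

\begin{Proposition}
In Theorem \ref{main}, let $\omega$ and $\omega_N$ be compatible with
$\Phi$ and $\Phi_N$, and suppose that they have the same pullback to
$M^\eta$. Then $W$ carries a two-form that is compatible with $\tPhi$
and pulls back to $\omega\sqcup\omega_N$ on the boundary.
\end{Proposition}

\begin{proof}
The closed equivariant form $(\omega_N+\Phi_N)-(\omega+\Phi)$ on $N$
pulls back to zero on the zero section. By homotopy invariance it equals
$d_T\beta$ for an invariant one-form $\beta$; that is,
$\omega_N-\omega=d\beta$ and $\Phi_N^\xi-\Phi^\xi=\beta(\xi_N)$. Pull
all forms back to $W$ or $W_0$, and set
$$
 \lambda=\rho_0\,\beta+\rho_1\,\frac{1-x}{x}\,g(\eta_M,\cdot\,),
$$
where $g$ is the metric that defines $\Psi$. This is an invariant
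one-form on $W$, and $\Phi^\xi+\lambda(\xi_W)=\tPhi^\xi$. Therefore
$(\omega+d\lambda)+\tPhi=\omega+\Phi+d_T\lambda$ is equivariantly
closed. Since $\lambda$ pulls back to $0$ on $M\times\{1\}$ and to
$\beta$ on $N\times\{0\}$, the two-form $\omega+d\lambda$ has the
required boundary values.
\end{proof}

\end{document}
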